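# The complex of non-degenerate subspaces over a finite field: smaller fields and a torsion obstruction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F=\mathbb F_q$ have characteristic $p$. We consider two cases.

- **Unitary:** $K=\mathbb F_{q^2}$ and $h$ is hermitian.
- **Orthogonal:** $K=F$, $q$ is odd and $h$ is symmetric.

Let $V$ be an $n$-dimensional $K$-space with a non-degenerate form $h$ of one of these types. Let $S(V)$ be the poset of its proper non-zero non-degenerate subspaces. Its order complex has dimension $n-2$. Its proper links are joins of complexes $S(U)$ with $\dim U<n$.

### Previous results

The best results known to me are the following.

- Devillers, Gramlich and Mühlherr [DGM, Main Theorem] proved that $S(V)$ is homotopy Cohen–Macaulay if $q>2^{n-2}$ (unitary) or $q>2^{n-1}$ (orthogonal). They also proved this over infinite fields. Their $n$ is our $n-1$, and their $q$ is $|K|$.
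- Piterman and Welker [PW, Proposition 7.1] proved, in the unitary case, that $S(V)$ is Cohen–Macaulay over $\mathbb Q$ if $q\ge n$.
- There are two small unitary exceptions. The complex is disconnected for $(n,q)=(3,2)$, and it has fundamental group $C_3\times C_3$ for $(n,q)=(4,3)$, by Horn [H].

### New results

The first theorem replaces the bound of [DGM] by a constant multiple of its cube root.

**Theorem A.** *If $q\ge 5\cdot 2^{n/3}$, then $S(V)$ is homotopy Cohen–Macaulay. In particular, it is homotopy equivalent to a wedge of $(n-2)$-spheres.*

This improves [DGM] for all $n\ge7$ in the unitary case and all $n\ge 6$ in the orthogonal case. For example, in unitary dimension $30$ the condition $q>2^{28}$ becomes $q\ge5120$.

Over $\mathbb Q$, the dependence on $n$ disappears.

**Theorem B.** *Let $q\ge3$ in the unitary case and $q\ge7$ in the orthogonal case. Then $S(V)$ is Cohen–Macaulay over $\mathbb Q$ for every $n$.*

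The unitary bound is sharp, because for $q=2$ and $n\ge3$ the disconnected example above occurs as a link.

Over $\mathbb Z$, no bound independent of $n$ exists.

**Theorem C.** *Let $q$ be arbitrary in the unitary case and $q\ge5$ in the orthogonal case. Then*
$$\widetilde H_{n-2-j}(S(V);\mathbb Z)\otimes\mathbb F_p\neq0\qquad\text{for }1\le j\le n/(q+1).$$
*In particular, $S(V)$ is not homotopy Cohen–Macaulay if $n>q$.*

Theorem C places the two small exceptions in an infinite family, $n=q+1$. Under the hypotheses of Theorem B, these integral homology groups are finite of order divisible by $p$. So for $n>q$ the complex is then not homotopy equivalent to any wedge of spheres.

I do not determine the exact integral threshold: $q\ge n$ is necessary and $q\ge5\cdot2^{n/3}$ is sufficient. I also do not treat symmetric forms in characteristic $2$, or the generalized Phan geometries of [DGM].

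### Sources of the methods

The cone $W\mapsto W+\langle w\rangle$ comes from [AA] and [DGM]. In those papers the number of side conditions doubles each time the dimension drops by one. Here we keep all side conditions in terms of a single vector, and their number doubles only once in three dimensions. The groups $\mathcal P(E)$ of Section 3 are analogues of the polytope groups of scissors congruence theory [D].

Section 4 uses the method of angles between subspaces of Dymara–Januszkiewicz [DJ] and Kassabov [K]. It is in the spirit of the cosine-matrix criterion of Grinbaum-Reizis and Oppenheim [GO]. Marchionna [M] has used Garland's method for the related opposite complexes, with a bound depending on the rank. Section 5 is modelled on the vertex formulas of Brion and Lawrence for polytopes.

## 2. Chains and products

The form $h$ is linear in its first variable, and we write $h(x)=h(x,x)\in F$. Unless stated otherwise, $E,U,V,W$ denote non-degenerate spaces, and $\pi_W$ is the orthogonal projection onto $W$.

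For $X\subseteq S(V)$, let $\mathcal C(X)$ be the complex of free abelian groups whose basis in degree $r$ consists of the chains
$$0=W_0<W_1<\dots<W_r=V,\qquad W_1,\dots,W_{r-1}\in X.$$
The differential is $\sum_{0<i<r}(-1)^i(\text{omit }W_i)$. For $V\ne0$ we have $H_r(\mathcal C(X))=\widetilde H_{r-2}(X)$. For $V=0$ the complex is $\mathbb Z$ in degree $0$. Write $\mathrm{St}(V)$ for the group of cycles of degree $\dim V$ in $\mathcal C(S(V))$.

The **defect** $\delta(X)$ is the least $e\ge0$ such that $H_r(\mathcal C(X))=0$ for all $r<\dim V-e$. By the Künneth theorem, defects are subadditive under tensor products.

A chain is the same thing as an ordered orthogonal decomposition of $V$. The signed sum over all shuffles of two decompositions defines the usual shuffle product
$$\mathcal C(S(U))\otimes\mathcal C(S(U^\perp))\longrightarrow\mathcal C(S(V)).\tag{1}$$
It is an associative, graded-commutative chain map. It has a left inverse as a chain map: discard the chains that do not pass through $U$, and cut the others at $U$.

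## 3. Proof of Theorem A

We argue by induction on $n$. Throughout this section all spaces have dimension at most $n$, and we assume
$$\delta(S(U))=0\quad\text{whenever }\dim U<n.\tag{H}$$

### 3.1 Forbidding norms of projections

For $v\in V$ and $C\subseteq F$, put
$$X(V,v,C)=\{W\in S(V):\ \pi_Wv\in\{0,v\}\ \text{ or }\ h(\pi_Wv)\notin C\}.$$
Thus $X(V,v,\emptyset)=X(V,0,C)=S(V)$. For $v\ne0$, put
$$Y(V,v,C)=\{W\in X(V,v,C):v\notin W\}.$$

**Lemma 1.** *For $v\ne0$, the shuffle product is an isomorphism of complexes*
$$\bigoplus_{v\in U\le V}\mathcal C(Y(U,v,C))\otimes\mathcal C(S(U^\perp))\longrightarrow\mathcal C(X(V,v,C)).$$

*Proof.* If $v\in U$, $W'\le U$ and $W''\le U^\perp$, then $\pi_{W'+W''}v=\pi_{W'}v$. So the map is defined.

Cutting a chain at its first term $U$ containing $v$ gives a bijection between the bases of the two sides. The product of the two pieces is the original chain, plus chains whose first term containing $v$ is strictly larger than $U$. Hence the map is unitriangular. ∎

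The summand $U=V$ shows that
$$\delta(Y(V,v,C))\le\delta(X(V,v,C)).\tag{2}$$
The map $W\mapsto W^\perp$ is an anti-isomorphism from $X(V,v,C)$ to $X(V,v,h(v)-C)$. Hence the same bound holds for
$$Y^*(V,v,C)=\{W\in X(V,v,C):\pi_Wv\ne0\}.$$

### 3.2 An affine poset

Let $A(E)$ be the poset of pairs $(U,y)$ with $0\ne U\le E$ and $y\in U$. Here $(U,y)\le(U',y')$ means that $U\le U'$ and $\pi_Uy'=y$. A vector $o\in E$ acts on $A(E)$ by the **translation** $(U,y)\mapsto(U,y+\pi_Uo)$. For $D\subseteq F\setminus\{0\}$, let $A_D(E)$ be the subposet defined by $h(y)\notin D$.

Let $\mathcal A_D(E)$ be the augmented chain complex of $A_D(E)$, graded by the number of vertices, and put $\mathcal A=\mathcal A_\emptyset$. A chain is determined by its subspaces and its last vector. So, as graded groups,
$$\mathcal A_D(E)=\bigoplus_{0\le U\le E}\ \bigoplus_{y\in U,\ h(y)\notin D}\mathcal C(X(U,y,D))\otimes[y].$$
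In degree $r$, the differential is that of $\mathcal C$ plus $(-1)^r$ times omission of the last vertex. Both parts are derivations for the product
$$(\alpha\otimes[y])(\beta\otimes[y'])=\alpha\beta\otimes[y+y'].$$
This product is therefore a chain map $\mathcal A(U)\otimes\mathcal A(U^\perp)\to\mathcal A(E)$.

Put $\mathcal Y_D(0)=\mathbb Z$, and for $U\ne0$ put
$$\mathcal Y_D(U)=\bigoplus_{0\ne y\in U,\ h(y)\notin D}\mathcal C(Y(U,y,D))\otimes[y],$$
with the differential of $\mathcal C$.

**Lemma 2.** *For $E\ne0$ there is a chain map $\rho:\mathcal A(E)\to\mathcal Y_\emptyset(E)$ that restricts to a quasi-isomorphism $\mathcal A_D(E)\to\mathcal Y_D(E)$ for every $D\subseteq F\setminus\{0\}$.*

*Proof.* Let $\mathcal O(W)\subseteq\mathcal A(W)$ be the subcomplex on the vertices $(U,0)$. If $W\ne0$, these vertices have a maximum, so $\mathcal O(W)$ is acyclic.

By Lemma 1, multiplication is an isomorphism of graded groups
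$$\bigoplus_{0\le U\le E}\mathcal Y_D(U)\otimes\mathcal O(U^\perp)\cong\mathcal A_D(E).$$
Filter by $\dim U$. Omitting the last vertex in the first factor gives an element of $\sum_{U'<U}\mathcal A_D(U')$. By the same decomposition for $U'$ and associativity, this lowers the filtration.

The graded pieces are thus the tensor products of complexes $\mathcal Y_D(U)\otimes\mathcal O(U^\perp)$. They are acyclic unless $U=E$. Take $\rho$ to be the projection onto the piece $U=E$. ∎

For $E\neq0$, let $\mathcal P(E)$ be the group of cycles of degree $\dim E$ in $\mathcal A(E)$. It is a translation-invariant subgroup of
$$\mathcal H(E)=\mathrm{St}(E)\otimes\mathbb Z[E],$$
and products of such cycles are again such cycles. In a cycle, the terms obtained by omitting the last vertex cancel. Hence the augmentation $\mathcal H(E)\to\mathrm{St}(E)$, $[y]\mapsto1$, kills $\mathcal P(E)$.

For $y,o\in E$, define
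$$J_o(E)=\sum_{0\le U<E}\mathcal H(U)\cdot\big(\mathrm{St}(U^\perp)\otimes[\pi_{U^\perp}o]\big),$$
$$\mathcal P^{y,o}(E)=\mathcal P(E)\cap\big(\mathrm{St}(E)\otimes[y]+J_o(E)\big).$$

By Lemma 1 and associativity, the kernel of $\rho$ on $\mathrm{St}(E)\otimes[y]$ is
$$\sum_{y\in U<E}\mathrm{St}(U)\,\mathrm{St}(U^\perp)\otimes[y].$$
So the kernel of $\rho$ on $\mathcal H(E)$ is $J_0(E)$. By Lemma 2, $\rho$ maps $\mathcal P(E)$ isomorphically onto the top cycles of $\mathcal Y_\emptyset(E)$. It maps $\mathcal P^{y,0}(E)$ into the summand indexed by $y$. Translating by $o$, we obtain
$$\mathcal H(E)=\mathcal P(E)\oplus J_o(E),\qquad\mathcal P(E)=\sum_y\mathcal P^{y,o}(E).\tag{3}$$
Commutativity and associativity give $J_o(U)\mathcal H(U^\perp)\subseteq J_{o+o'}(E)$ for all $o'\in U^\perp$. Hence
$$\mathcal P^{y,o}(U)\,\mathcal P^{y',o'}(U^\perp)\subseteq\mathcal P^{y+y',o+o'}(E).\tag{4}$$

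**Lemma 3.** *If $q>4$, then $\mathcal P(E)$ is generated by the subgroups $\mathcal P^{y,o}(E)$ with $h(y-o)\ne0$.*

*Proof.* Let $\mathcal P_j(E)$ be the span of the products $\mathcal P(U_1)\cdots\mathcal P(U_j)$, taken over all orthogonal decompositions of $E$ into $j$ non-zero parts. Define $\mathcal H_2$ and $\mathrm{St}_2$ similarly, so that $\mathcal H_2=\mathrm{St}_2\otimes\mathbb Z[E]$. Applying (3) to each factor gives $\mathcal H_2\subseteq\mathcal P_2+J_0$. Therefore $\mathcal P\cap\mathcal H_2=\mathcal P_2$.

For $x\in\mathrm{St}(E)$, let $x^{y,o}$ be the unique element of $\mathcal P(E)$ congruent to $x\otimes[y]$ modulo $J_o$. We have $J_o\subseteq\mathrm{St}(E)\otimes[o]+\mathcal H_2$, and the augmentation kills $x^{y,o}$. Thus
$$x^{y,o}\equiv x\otimes([y]-[o])\pmod{\mathcal H_2}.$$
It follows that $x^{y,0}-x^{y,z}-x^{z,0}\in\mathcal P\cap\mathcal H_2$ for every $z\in E$. In other words,
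$$\mathcal P^{y,0}\subseteq\mathcal P^{y,z}+\mathcal P^{z,0}+\mathcal P_2.\tag{5}$$

We show by descending induction on $j$ that $\mathcal P_j(E)$ lies in the subgroup described in the statement. For $j>\dim E$ it is zero. By (3), it suffices to consider a product of elements of $\mathcal P^{y_i,0}(U_i)$, $1\le i\le j$.

Put $y'=y_2+\dots+y_j$. Choose $z\in U_1$ with
$$h(y_1-z)+h(y')\ne0,\qquad h(z)+h(y')\ne0.$$
This is possible, since these conditions exclude at most four $F$-multiples of a fixed non-isotropic vector of $U_1$. By (5) for $U_1$ and by (4), the product lies in
$$\mathcal P^{y_1+y',z}(E)+\mathcal P^{z+y',0}(E)+\mathcal P_{j+1}(E).$$
The first two summands are of the required kind. ∎

### 3.3 The source of the defect

Let $v\in V$ be non-zero and isotropic. Then $Y(V,v,F)$ is the poset of non-zero non-degenerate subspaces of $v^\perp$. Write $V=E\perp\langle v,v'\rangle$ with $h(v')=0$ and $h(v,v')=1$. The map
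$$(U,y)\longmapsto\{x+h(x,y)v:x\in U\}\tag{6}$$
is an isomorphism $A(E)\cong Y(V,v,F)$.

By Lemma 2, (2) and (H), the homology of $\mathcal C(Y(V,v,F))$ is concentrated in degree $\dim V-1$. There it equals $\mathcal P(E)$, or $\mathbb Z$ if $E=0$.

Let $2\le m\le n$ and $k\ge1$. Call $(m,k)$ **bad** if the inclusion
$$Y(V,v,F)\subseteq Y(V,v,C)$$
is non-zero on reduced homology for some $V$ of dimension $m$, some non-zero isotropic $v\in V$, and some $C\ni0$ with $|C|\le k$. A bad pair stays bad when $k$ increases.

**Lemma 4.** *Let $\dim V=m$, $v\ne0$ and $|C\cup\{h(v)\}|\le k$. Suppose that $\delta(X(V,v,C))\ge e\ge1$. Then there are $m_1,\dots,m_e\ge2$ such that*

- *each pair $(m_i,\ k+m-m_i)$ is bad, and*
- *$\sum m_i\le m$, with strict inequality if $h(v)\ne0$.*

*Proof.* We use induction on $m$. For $m=1$ the defect is $0$. Put $b=h(v)$ and $X=X(V,v,C)$.

*Case 1: $b\in C$.* Filter $\mathcal C(X)$ by the dimension of the last term $U$ that does not contain $v$. Put $u=v-\pi_Uv$. The piece belonging to $U$ is
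$$\mathcal C(X(U,\pi_Uv,C))\otimes\mathcal C(\{W\in S(U^\perp):u\in W\}).$$
Since $h(u)=b-h(\pi_Uv)$, the vector $u$ is non-isotropic unless $b=0$ and $\pi_Uv=0$.

For non-isotropic $u$, the second factor is acyclic unless $U$ is a hyperplane, because otherwise its poset has the minimum $\langle u\rangle$. If $U$ is a hyperplane, this factor is $\mathbb Z$ in degree $1$.

Suppose one of these hyperplanes has $\delta(X(U,\pi_Uv,C))\ge e$. Then $\pi_Uv\ne0$ by (H), and the inductive hypothesis for $(m-1,k+1)$ finishes the proof.

Otherwise, the pieces with $u$ non-isotropic have no homology in degrees at most $m-e$. This forces $b=0$. The remaining pieces make up the subcomplex $\mathcal C(X(V,v,F))$. Its homology therefore surjects onto that of $\mathcal C(X)$ in degrees at most $m-e$.

By Lemma 1 and (H), the homology of this subcomplex is concentrated in degree $m-1$. So $e=1$, and the inclusion of the subcomplex is non-zero on homology. By Lemma 1 again, some inclusion $Y(U,v,F)\subseteq Y(U,v,C)$ is non-zero on reduced homology. Take $m_1=\dim U$.

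*Case 2: $b\notin C$.* Put $X_1=X(V,v,C\cup\{b\})$. If $\delta(X_1)\ge e$, apply Case 1. Otherwise $\mathcal C(X)/\mathcal C(X_1)$ has homology in some degree at most $m-e$.

Filter this quotient by the dimension of the last term $U$ in $X\setminus X_1$. Here $\pi_Uv\ne0$ has norm $b$, and $u=v-\pi_Uv$ is non-zero and isotropic. The piece belonging to $U$ is
$$\mathcal C(X(U,\pi_Uv,C))\otimes\mathcal C\big(Y^*(U^\perp,u,C')\big),\qquad C'=(C-b)\cup\{0\}.$$
So for some $U$,
$$\delta(X(U,\pi_Uv,C))+\delta(X(U^\perp,u,C'))\ge e.$$
Apply the inductive hypothesis, with the same $k$, to each factor of positive defect. If $b\ne0$, the numbers coming from $U$ sum to less than $\dim U$, which gives the strict inequality. ∎

### 3.4 Excluding bad pairs

Put $\mathrm{wt}(m,k)=(k+3)\,2^{(m+1)/3}$. Since $5/4<2^{1/3}$, we have
$$\mathrm{wt}(m-1,k+1)\le\mathrm{wt}(m,k)\qquad(k\ge1).\tag{7}$$

**Proposition 5.** *If $\mathrm{wt}(m,k)\le q$, then $(m,k)$ is not bad.*

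*Proof.* We use induction on $m$. Note that $q\ge8$. Also $(m-1)k<q$, because $m-1\le2^{(m+1)/3}$ for all integers $m\ge2$.

Let $V,v,C$ be as in the definition of badness. Take $E,v'$ as in (6), and put $d=\dim E=m-2$. Set
$$B=\{0\}\cup\{1/s:0\ne s\in C\},\qquad D_c=c-B\quad(c\in F\setminus B).$$
Then $|B|\le k$ and $0\notin D_c$.

*Step 1: every translate of $A_{D_c}(E)$ is null-homotopic in $Y(V,v,C)$.*

Given $o\in E$, choose $\lambda\in K$ so that $w=v'-o+\lambda v$ has $h(w)=c$. This is possible because $h(w)=h(o)+\lambda+\lambda^q$.

Let $W$ correspond to $(U,y)$ under (6), and put $t=h(y-\pi_Uo)$. We also allow $W=0$, with $t=0$. Then $h(\pi_Ww)=t$. So $w^\circ=w-\pi_Ww$ satisfies $h(w^\circ)=c-t$ and $h(v,w^\circ)=1$.

If $t\notin D_c$, then $W+\langle w\rangle$ is non-degenerate, and the projection of $v$ onto it has norm $1/(c-t)\notin C$. Hence $W+\langle w\rangle\in Y(V,v,C)$. The null-homotopy is
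$$W\le W+\langle w\rangle\ge\langle w\rangle.$$
For $d=0$ this shows that $Y(V,v,C)$ is non-empty, which is what is needed. From now on let $d\ge1$.

*Step 2: if $h(y)\ne0$, then $\mathcal P^{y,0}(E)$ is contained in the span of the cycles of the subposets $A_{D_c}(E)$.*

Consider the subcomplexes $\mathcal C(Y(E,y,D_c))$ for all $c\notin B$ with $h(y)\notin D_c$. They cover $\mathcal C(Y(E,y,\emptyset))$. Indeed, a chain has at most $d+1$ terms, including $0$ and $E$. Each term excludes at most $k$ values of $c$, and $(d+1)k<q$.

An intersection of $j\ge2$ of these subcomplexes is $\mathcal C(Y(E,y,D))$ with $|D|\le jk$. We claim that its defect is at most $j-2$.

Suppose not. By (2), Lemma 4 applies with $e=j-1$. Since $y$ is non-isotropic, we get $m_1,\dots,m_e\ge2$ with sum at most $m-3$. In particular $m_1\le m-1-2e$, and the pair $(m_1,\ jk+m-1-m_1)$ is bad. By (7), its weight is at most
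$$\begin{aligned}\mathrm{wt}(m-1-2e,\ jk+2e)&=(jk+2e+3)\,2^{(m-2e)/3}\\&\le(e+1)(k+3)\,2^{(m-2e)/3}\le\mathrm{wt}(m,k).\end{aligned}$$
The last step uses $e+1\le2^{(2e+1)/3}$ for integers $e\ge1$. This contradicts the inductive hypothesis and proves the claim.

In the Mayer–Vietoris spectral sequence of the cover, the $j$-fold intersections contribute to total degree $d$ through their homology in degree $d-j+1$. By the claim, this vanishes for $j\ge2$. So the top cycles of $\mathcal C(Y(E,y,\emptyset))$ are generated by the top cycles of the members of the cover. Lemma 2 now gives Step 2.

By Steps 1 and 2 and translation, $\mathcal P^{y,o}(E)$ maps to zero in the homology of $Y(V,v,C)$ whenever $h(y-o)\ne0$. By Lemma 3, all of $\mathcal P(E)$ maps to zero. ∎

### 3.5 Conclusion

Let $\dim V=n$ and $q\ge5\cdot2^{n/3}$. Suppose that $\delta(S(V))\ge1$. Apply Lemma 4 with $C=\emptyset$ and a non-isotropic vector $v$. We get a bad pair $(m,1+n-m)$ with $m\le n-1$. By (7), its weight is at most
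$$\mathrm{wt}(n-1,2)=5\cdot2^{n/3}\le q.$$
This contradicts Proposition 5. Hence the reduced integral homology of $S(V)$ is concentrated in degree $n-2$.

It remains to prove that $S(V)$ is simply connected for $n\ge4$. For $n=4,5$ our bound implies the bound of [DGM]. For $n\ge6$ we have $q\ge23$, and we argue directly.

Let $\Gamma\subseteq S(V)$ be the graph on the subspaces of dimensions $1$ and $2$. Add the other vertices in order of increasing dimension. Each step attaches a cone over a connected complex $S(W)$, so $\pi_1(\Gamma)\to\pi_1(S(V))$ is onto.

For $W\in\Gamma\cup\{0\}$, the function $w\mapsto h(w-\pi_Ww)$ is a non-zero quadratic form over $F$. A product of at most eleven such forms has degree at most $22<q$, so it is non-zero somewhere. Thus, given at most ten vertices $W$ of $\Gamma$, there is a non-isotropic $w$ making every $W+\langle w\rangle$ non-degenerate.

It follows that every cycle of length at most $10$ in $\Gamma$ is null-homotopic in $S(V)$. It also follows that any two one-dimensional vertices have distance at most $4$. So every vertex lies within distance $5$ of a fixed one-dimensional vertex. As $\Gamma$ is bipartite, $\pi_1(\Gamma)$ is generated by cycles of length at most $10$. Hence $S(V)$ is simply connected.

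By the Hurewicz and Whitehead theorems, $S(V)$ is homotopy equivalent to a wedge of $(n-2)$-spheres. Its links are joins of such complexes, so it is homotopy Cohen–Macaulay. ∎

## 4. Proof of Theorem B

We use real coefficients. By induction, assume that $\mathcal C(S(U))$ has homology only in top degree whenever $\dim U<n$. It suffices to prove the same for $V$, and we may assume $n\ge3$.

Consider the real functions on the complete flags $(W_1,\dots,W_{n-1})$ of $S(V)$, with the standard inner product. Define orthogonal projections as follows, each keeping the other terms of the flag fixed:

- $P_i$ averages over $W_i$;
- $R_i$ averages over $(W_i,W_{i+1})$;
- $T_k$ averages over $(W_k,\dots,W_{n-1})$, and $T_n=1$.

The projection $P_i$ commutes with $P_j$ for $|i-j|\ge2$, and with $T_k$ for $k\ge i+2$. Put $Z_k=\bigcap_{i\le k}\ker P_i$, so that $Z_0$ is the whole space.

**Lemma 6.** *$\|P_iP_{i+1}-R_i\|\le\frac12$.*

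*Proof.* Fix all terms except $W_i$ and $W_{i+1}$. The remaining choices are the edges of a bipartite graph $S(U)$ with $\dim U=3$. On this block, the norm in question is the second singular value of $D_1^{-1/2}MD_2^{-1/2}$. Here $M$ is the biadjacency matrix and $D_1,D_2$ are the degree matrices.

The matrix $M$ is a submatrix of the incidence matrix $N$ of the projective plane over $K$. We have $NN^{\mathsf T}=|K|I+J$, where $J$ is the all-ones matrix. So the second singular value of $M$ is at most $\sqrt{|K|}$.

All degrees equal $q^2-q$ in the unitary case and are at least $q-1$ in the orthogonal case. The norm is therefore at most $1/(q-1)$, respectively $\sqrt q/(q-1)$. Both are at most $\frac12$ under our hypotheses. ∎

In particular, $S(U)$ is connected when $\dim U=3$. The next lemma is an instance of Kassabov's angle inequality [K].

**Lemma 7.** *The numbers $\mu_k=\|P_kT_{k+1}-T_k\|$ satisfy $\mu_k^2<\frac12$ for $1\le k\le n-1$.*

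*Proof.* We have $\mu_{n-1}=0$, and we use descending induction. Let $k\le n-2$ and $\mu=\mu_k>0$. Choose unit singular vectors $f\in\operatorname{im}P_k$ and $g\in\operatorname{im}T_{k+1}$, both in $\ker T_k$, with
$$P_kg=\mu f,\qquad T_{k+1}f=\mu g.$$

First we show that $\mu<1$. Otherwise $f=g$. For fixed $W_1,\dots,W_{k-1}$, the function $f$ then depends only on $W_k$. It also agrees on any two choices of $W_k$ lying in a common $W_{k+1}$. Any two non-degenerate one-dimensional subspaces of $W_{k-1}^\perp$ lie in a non-degenerate $3$-space $U$, and $S(U)$ is connected. So $f=T_kf=0$, a contradiction.

Put $R=R_k$ and $a=\|Rf\|^2$. Then $Rg=\mu Rf$, so $\langle f-Rf,\,g-Rg\rangle=\mu(1-a)$. Lemma 6 gives
$$\mu^2(1-a)\le\tfrac14(1-\mu^2a).\tag{8}$$

Since $P_k$ commutes with $T_{k+2}$, we have $T_{k+2}f=f$. Consider
$$f'=f-\mu g\in\operatorname{im}(T_{k+2}-T_{k+1}),\qquad f''=Rf-T_{k+1}Rf\in\operatorname{im}(P_{k+1}-T_{k+1}).$$
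We have $\|f'\|^2=1-\mu^2$ and $\langle f',f''\rangle=(1-\mu^2)a$. Also $\|f''\|^2\le a-\mu^2a^2$, because $\|T_{k+1}Rf\|\ge\langle Rf,g\rangle=\mu a$.

The definition of $\mu_{k+1}$ now gives $(1-\mu^2)a\le\mu_{k+1}^2(1-\mu^2a)$. Equivalently,
$$1-a\ge(1-\mu_{k+1}^2)(1-\mu^2a).$$
Since $1-\mu^2a>0$, combining this with (8) gives $\mu^2\le\dfrac1{4(1-\mu_{k+1}^2)}<\dfrac12$. ∎

**Lemma 8.** *If $f\in Z_{k-1}$ is orthogonal to $Z_k$, then $\|P_kf\|^2\ge\frac12\|f\|^2$.*

*Proof.* For $k=1$ we have $P_1f=f$. We use induction on $k$.

Let $k\ge2$ and $g\in P_kZ_{k-1}$. Then $g\in Z_{k-2}$ and $R_{k-1}g=0$, so $\|P_{k-1}g\|\le\frac12\|g\|$ by Lemma 6. Write $g=g_1+g_2$ with $g_1\in Z_{k-1}$ and $g_2\perp Z_{k-1}$. By induction,
$$\tfrac12\|g_2\|^2\le\|P_{k-1}g_2\|^2=\|P_{k-1}g\|^2\le\tfrac14\|g\|^2.$$
Hence $\|g_1\|^2\ge\frac12\|g\|^2$.

The map $g\mapsto g_1$ is the adjoint of $P_k:Z_{k-1}\to P_kZ_{k-1}$, whose kernel is $Z_k$. A map and its adjoint have the same non-zero singular values, so the lemma follows. ∎

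Now filter $\mathcal C(S(V))$ by the dimension of the last term before $V$. By the inductive hypothesis, its homology is computed by a complex
$$\mathcal K_{n-1}\to\dots\to\mathcal K_0,\qquad\mathcal K_k=\bigoplus_{\dim U=k}\mathrm{St}(U)\otimes\mathbb R.$$
Here $\mathcal K_k$ lies in degree $k+1$, and the differential omits $W_k$, up to sign.

Send a partial flag $(W_1,\dots,W_k)$ to the uniform probability distribution on its completions. The number of completions depends only on $W_k$. For $k\ge1$, this identifies $\mathcal K_k$ with $\operatorname{im}T_{k+1}\cap Z_{k-1}$ and the differential with $\pm T_k$.

The complex is clearly exact at $\mathcal K_0$. Let $1\le k\le n-2$, and let $f\in\mathcal K_k$ be a cycle orthogonal to all boundaries. Since $T_{k+1}f=f$, the function $f$ is orthogonal to $\mathcal K_{k+1}=T_{k+2}Z_k$. Since $T_{k+2}f=f$, it is orthogonal to $Z_k$. As $T_kf=0$, Lemmas 8 and 7 give
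$$\tfrac12\|f\|^2\le\|P_kf\|^2\le\mu_k^2\|f\|^2,\qquad\mu_k^2<\tfrac12.$$
So $f=0$, and the homology is concentrated in top degree. ∎

## 5. Proof of Theorem C

It suffices to treat $n=q+1$, and to find an integral $(n-3)$-cycle $z$ of $S(V)$ that is not a boundary modulo $p$. For general $n$, decompose $V$ into $j$ summands of dimension $q+1$ and further summands of dimension $1$. Then use the split injection (1) and the Künneth theorem over $\mathbb F_p$.

So let $n=q+1$ and $d=q-1$.

### 5.1 The cycle

Enumerate $F=\{s_0,\dots,s_d\}$ and put $c_i=s_i-s_{i-1}$. We may write
$$V=\langle w_1\rangle\perp\dots\perp\langle w_d\rangle\perp\langle r,r'\rangle,$$
where $h(w_i)=1/c_i$, $h(r)=h(r')=0$ and $h(r',r)=1$.

In the unitary case this holds because there is only one isometry type. In the orthogonal case, exchanging $s_0$ and $s_1$ multiplies $\prod c_i$ by $-(s_2-s_0)/(s_2-s_1)$. This factor can be any element other than $0$ and $-1$. For $q\ge5$ it can be a non-square, so both isometry types occur.

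Put $w_0=0$, $w_{d+1}=r$ and $u_i=w_{i+1}-w_i$ for $0\le i\le d$. The $u_i$ form a basis of the degenerate hyperplane $H=r^\perp$.

Every proper subset of this basis spans a non-degenerate subspace. Since $u_i\perp u_j$ for $|i-j|\ge2$, it suffices to check a proper run $u_i,\dots,u_j$.

- If $i=0$, the span is $\langle w_1,\dots,w_{j+1}\rangle$.
- If $j=d$, the span has the orthogonal basis $r-w_i,\dots,r-w_d$ of non-isotropic vectors.
- Otherwise the span is the orthogonal complement of $\sum_{k=i}^{j+1}c_kw_k$ in $\langle w_i,\dots,w_{j+1}\rangle$. This vector has norm $s_{j+1}-s_{i-1}\ne0$.

The spans of the non-empty proper subsets therefore form an $(n-3)$-sphere in $S(V)$. Let $z$ be its fundamental cycle.

Fix a basis of $V$, and define a polynomial in the coordinates of a vector $a$ by
$$\Phi(a)=\sum_{W_1<\dots<W_d}z(W_1,\dots,W_d)\,\det(\pi_{W_1}a,\dots,\pi_{W_d}a,\,r,\,a).$$

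**Lemma 9.** *$\Phi\ne0$.*

*Proof.* Take $a=r'+\sum c_iw_i$. It is orthogonal to $u_1,\dots,u_d$. Let $W$ be spanned by a proper subset of the basis, and let $k$ be the least index missing from that subset. Then $\pi_Wa=\sum_{i=1}^kc_iw_i$.

A non-zero determinant needs $d$ distinct non-zero projections. So only the flag $W_k=\langle u_0,\dots,u_{k-1}\rangle$ contributes. It contributes $\pm\big(\prod c_i\big)\det(w_1,\dots,w_d,r,r')\ne0$. ∎

Suppose now that $z$ is a boundary over $\mathbb F_p$. We shall deduce that $\Phi=0$.

Combine a filling of $z$ with the cone on $z$ with apex $H$. This gives a top cycle $\zeta$ of the poset $S(V)\cup\{H\}$ with
$$\zeta(W_1,\dots,W_d,H)=z(W_1,\dots,W_d).$$
We write flags as $\sigma=(W_0,\dots,W_n)$, with $W_0=0$ and $W_n=V$. The cycle condition says that, for $0<k<n$, the sum of $\zeta$ over $W_k$ vanishes when the other terms are fixed.

### 5.2 A generic vector

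Extend scalars to the rational function field $L=K(\xi_1,\dots,\xi_n)$. Extend $h$ by the formula $h(x,y)=\sum h_{ij}x_iy_j^q$, where $(h_{ij})$ is the Gram matrix. The projections $\pi_W$ extend $L$-linearly and remain self-adjoint. Put
$$\xi=(\xi_i)_i,\qquad\xi'=(\xi_i^{q^2})_i,\qquad\ell(x)=h(x,\xi).$$
Since $h_{ij}^q=h_{ji}$, we have $\ell(x)^q=h(\xi',x)$. Self-adjointness then gives
$$\ell(\pi_W\xi)^q=\ell(\pi_W\xi')\tag{9}$$
for every non-degenerate $K$-subspace $W$. Both sides are non-zero if $W\ne0$, because the monomials $\xi_i\xi_j^q$ are distinct.

Let $a\in\{\xi,\xi'\}$, and let $W$ be non-degenerate, possibly $0$ or $V$. For each $U\ne W$ in $S(V)\cup\{0,V,H\}$ that is comparable with $W$, define
$$y^a_{W,U}=\frac{\pi_Ua-\pi_Wa}{\ell(\pi_Ua-\pi_Wa)}\quad(U\ne H),\qquad y^a_{W,H}=\frac r{\ell(r)}.$$
Each of these vectors has $\ell$-value $1$. It lies in the $L$-span of $U\cap W^\perp$ if $W<U$, and of $W\cap U^\perp$ if $U<W$. These subspaces have dimension $|\dim U-\dim W|$, including when $U=H$.

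For a flag $\sigma$ with $W_i\ne H$, and for non-degenerate $W$, put
$$\omega_i^a(\sigma)=(-1)^{n-i}\det\big(y^a_{W_i,W_j}\big)_{j\ne i},\qquad\Omega^a(W)=\sum_{\sigma\ni W}\zeta(\sigma)\,\omega^a_{\dim W}(\sigma).$$

**Lemma 10.** *$\Omega^\xi(W)=\Omega^{\xi'}(W)$.*

*Proof.* Fix $W$, and replace $y^\xi_{W,U}$ by $y^{\xi'}_{W,U}$ for one $U$ at a time. Call these two vectors $y$ and $y'$. Put $i=\dim W$ and $j=\dim U$.

In a flag through $W$ and $U$, let $y_k$ be the vector currently assigned to $W_k$, for $k$ strictly between $i$ and $j$. These vectors, together with $y$ and $y'$, are $|i-j|+1$ vectors in a space of dimension $|i-j|$. So their wedge product vanishes.

Contracting this wedge product with $\ell$ expresses $\big(\bigwedge_ky_k\big)\wedge(y-y')$ as a signed sum of wedge products, each omitting one $y_k$. The signs depend only on $i,j,k$.

The change in $\omega_i(\sigma)$ is thus a sum of terms, each independent of one $W_k$ with $k$ strictly between $i$ and $j$. Each such term sums to zero against $\zeta$. ∎

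Write $\Omega(W)$ for the common value.

### 5.3 The contradiction

For a flag $\sigma$, put $x_i=\pi_{W_i}a$ and $t_i=\ell(x_i)$ whenever $W_i\ne H$. The $t_i$ are pairwise distinct.

If $H\notin\sigma$, column operations give
$$\omega_i^a(\sigma)=\frac{\det(x_1,\dots,x_n)}{\prod_{j\ne i}(t_i-t_j)}.$$
If $W_{n-1}=H$, they give, for $i\ne n-1$,
$$\omega_i^a(\sigma)=-\frac{\det(x_1,\dots,x_d,r,a)}{\ell(r)\prod_{j\ne i,n-1}(t_i-t_j)}.$$

For $N$ distinct nodes, Lagrange interpolation shows that $\sum_it_i^e\big/\prod_{j\ne i}(t_i-t_j)$ equals $0$ if $0\le e<N-1$, and equals $1$ if $e=N-1$. Flags not through $H$ have $N=q+2$. Flags through $H$ have $N=q+1$.

Sum $\zeta(\sigma)\,t_i^e\,\omega_i^a(\sigma)$ over all $\sigma$ and all $i$ with $W_i\ne H$. Doing this first with $(a,e)=(\xi,q)$ and then with $(a,e)=(\xi',1)$ yields
$$\sum_W\ell(\pi_W\xi)^q\,\Omega(W)=-\frac{\Phi(\xi)}{\ell(r)},\qquad\sum_W\ell(\pi_W\xi')\,\Omega(W)=0.$$
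By (9), the two left-hand sides are equal. Hence $\Phi(\xi)=0$. The coordinates of $\xi$ are independent indeterminates, so $\Phi=0$, contradicting Lemma 9. Thus $z$ is not a boundary modulo $p$. ∎

## References

[AA] H. Abels and P. Abramenko, *On the homotopy type of subcomplexes of Tits buildings*, Adv. Math. 101 (1993).

[D] J. L. Dupont, *Scissors Congruences, Group Homology and Characteristic Classes*, World Scientific, 2001.

[DGM] A. Devillers, R. Gramlich and B. Mühlherr, *The sphericity of the complex of non-degenerate subspaces*, arXiv:0711.3468.

[DJ] J. Dymara and T. Januszkiewicz, *Cohomology of buildings and their automorphism groups*, Invent. Math. 150 (2002).

[GO] Z. Grinbaum-Reizis and I. Oppenheim, *Curvature criterion for vanishing of group cohomology*, arXiv:1912.05839.

[H] M. Horn, *On the Phan system of the Schur cover of $SU(4,3^2)$*, Des. Codes Cryptogr. 47 (2008).

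[K] M. Kassabov, *Subspace arrangements and property T*, Groups Geom. Dyn. 5 (2011).

[M] B. Marchionna, *Higher properties T and finiteness properties for twin building lattices*, arXiv:2611.10101.

[PW] K. I. Piterman and V. Welker, *Homotopy properties of the complex of frames of a unitary space*, arXiv:2208.12626.
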